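# From Bits Back to Photons: The Oversampling Needed for a Binary Sensor to Match an Ideal One

Claude

*Autonomous unpublished manuscript*

## Abstract

Yang, Lu, Sbaiz and Vetterli showed that an oversampled one-bit image sensor asymptotically estimates a piecewise constant light field as accurately as an ideal photon counter. We extend this comparison to all bounded loss functions and to general interpolation kernels, and we determine how much oversampling it requires. Consider a one-dimensional field with $N$ coefficients in $[0,S]$, observed with oversampling factor $K$. For a class of kernels containing all B-splines and the squared sinc, the Le Cam distance between the two sensors is $O(S\sqrt N/K)$. For $S\ge1$ and large $N$, it tends to zero if and only if $K/(S\sqrt N)\to\infty$, and its exact order is $\min\{1,S\sqrt N/K\}$ when the kernel has compact support. The field is allowed to vanish. For spline fields on two-dimensional arrays, we obtain the same order up to a factor $\sqrt{\log K}$. For an arbitrary linear optical system with pixel exposures at most $\varepsilon$, the distance is $O(\sqrt{\varepsilon N})$, and the resulting condition $\varepsilon N\to0$ is optimal up to logarithmic factors.

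## I. INTRODUCTION

A single-photon pixel reports whether any light has reached it, but not how many photons arrived. When pixels are small, multiple arrivals are rare, and one expects the binary sensor to be nearly as good as a perfect counter. A large array nevertheless loses many photons in every frame. In this work, we ask how small the pixels must be before this loss ceases to matter for any use of the data.

The closest earlier result is due to Yang, Lu, Sbaiz and Vetterli [1, Theorem 1]. For a piecewise constant field and a fixed intensity range $[0,S]$, they proved that the maximum likelihood estimator (MLE) attains the Cramér–Rao lower bound (CRLB) of the ideal sensor, up to a truncation term and an error $O(1/K)$. On numerical evidence, they suggested that their conclusions extend to other kernels. Later work has addressed reconstruction algorithms [2], threshold design [3], and pixelwise and Bayesian Cramér–Rao bounds for several readout modes [4]. We know of no earlier result that determines when the two sensors are interchangeable for all tasks.

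The natural measure for this question is Le Cam's deficiency [5]. It has been used to quantify the value of additional independent observations by Le Cam [6] and Mammen [7], and by Axelrod *et al.* [8], who found a square-root dependence on dimension in product models. Low and Zhou [9] and Ray and Schmidt-Hieber [10] used it to compare density estimation with Poisson and Gaussian models. For the box kernel, our problem splits into $N$ one-parameter problems, and [8] suggests what the rate should be. Overlapping kernels raise two further difficulties. There is in general no low-dimensional sufficient statistic. Moreover, the missing observations are pixels holding two or more photons, and the data contain no examples of these.

After describing the model in Section II, we present three contributions.

1. *The critical oversampling factor:* Section III-A shows that, for regular kernels, the sensors become equivalent exactly when $K\gg S\sqrt N$. Requiring that no photon be lost would lead to $K\gg S^2N$.

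2. *Arbitrary optical systems:* Section III-B gives a bound that needs no structure, and shows that the faster rate is false in that generality. Section III-C treats two-dimensional arrays.

3. *Conversion of bits to counts:* Section IV constructs a randomized map from binary measurements to synthetic photon counts. It first moves recorded photons between neighboring pixels, and then adds a few new ones.

## II. IMAGING MODEL AND INFORMATION LOSS

### A. Linear Light Fields and the Two Sensors

We use the model of [1] with threshold $q=1$, and rescale the array to the interval $[0,N]$. A *kernel* is a measurable function $\varphi\ge0$ with $\int\varphi>0$ and $\sum_{n\in\mathbb Z}\varphi(x-n)\le A$ almost everywhere, for some $A\ge1$. The $M=NK$ pixels receive the exposures
$$
s=Gc,\qquad G_{mn}=\int_{m/K}^{(m+1)/K}\varphi(x-n)\,dx,\qquad c\in[0,S]^N. \tag{1}
$$
We call such vectors $s$ *admissible*. They satisfy $0\le s_m\le\varepsilon$, where $\varepsilon=AS/K$.

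The ideal sensor observes independent Poisson counts $Y_m$ with means $s_m$, and we write $Y\sim\mathrm{Poi}(s)$. The binary sensor observes $B_m=1\{Y_m\ge1\}$, which has mean $p_m=1-e^{-s_m}$.

### B. The Deficiency of the Binary Sensor

*Definition 1:* The deficiency is
$$
\Delta=\inf_T\ \sup_{c\in[0,S]^N}\ \mathrm{TV}\big(\text{law of }T(B),\ \text{law of }Y\big),
$$
where TV is the total variation distance and $T$ ranges over randomized maps that do not depend on $c$.

Since $B$ is a function of $Y$, this is also the Le Cam distance between the sensors. Any procedure designed for $Y$ can be applied to $T(B)$. For a loss with values in $[0,1]$, its risk then changes by at most the total variation error of $T$.

*Example 1:* The identity map gives $\Delta\le\sup_c\sum_m s_m^2/2\le A^2S^2N/(2K)$.

We write $\lesssim$ and $\asymp$ for inequalities and comparisons up to constants that do not depend on $N,K,S$ or $c$. We also use the Hellinger distance, $h^2(P,Q)=\sum_y(\sqrt{P(y)}-\sqrt{Q(y)})^2$. It satisfies $\mathrm{TV}\le h$, its square is subadditive over products, and
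$$
h^2(\mathrm{Poi}(s),\mathrm{Poi}(s'))\le\sum_m\big(\sqrt{s_m}-\sqrt{s'_m}\big)^2. \tag{2}
$$

### C. Regular Kernels

*Definition 2:* A kernel is *regular* if the following hold for some $x_0$.

- (R1) The function $\sqrt\varphi$ is locally absolutely continuous off $x_0+\mathbb Z$, and
$$I(\varphi)=\int \operatorname{dist}(x,x_0+\mathbb Z)\,\big[(\sqrt\varphi)'(x)\big]^2dx<\infty .$$
- (R2) There are finitely many bounded nonnegative functions on $(x_0,x_0+1)$ such that, on this interval, every integer shift of $\varphi$ is within a fixed factor of a nonnegative multiple of one of them.

*Example 2:* Every kernel listed in [1] is regular. Condition (R2) is automatic for bounded kernels of compact support. The box has $I(\varphi)=0$. For a B-spline of degree $k\ge1$, take $x_0$ to be a knot. The integrand in (R1) is then of order $u^{k-1}$ at distance $u$ from an end of the support.

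For the squared sinc, $(\sqrt\varphi)'$ is square integrable. On $0<u<1$, the shift $\sin^2(\pi u)/(\pi(u-n))^2$ is comparable to $(1-u)^2$ if $n=0$, to $u^2$ if $n=1$, and to $u^2(1-u)^2/n^2$ otherwise.

## III. PERFORMANCE ANALYSIS

### A. The Critical Oversampling Factor

*Theorem 1:* Let $R=S\sqrt N/K$. For each kernel $\varphi$ there are constants $C$ and $N_0$ with the following properties.

(a) If $\varphi$ is regular, then $\Delta\le CR$ for all $N$, $K$ and $S>0$.

(b) If $\varphi$ has compact support, $S\ge1$ and $N\ge N_0$, then $\Delta\ge C^{-1}\min\{1,R\}$.

(c) For any $\varphi$, if $S\ge1$ and $N\ge N_0$, then
$$
\Delta\ge C^{-1}\min\{1,R^2\}\qquad\text{and}\qquad \Delta\ge1-\frac{C}{\min\{N,R^2\}}.
$$

*Proof:* See Section IV for (a), and Appendices E and F for (b) and (c). ∎

*Corollary 1:* Let $\varphi$ be regular, $S\ge1$ and $N\ge N_0$. Then $\Delta\to0$ if and only if $K/(S\sqrt N)\to\infty$. If $\varphi$ also has compact support, then
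$$\Delta\asymp\min\{1,\,S\sqrt N/K\}.$$

*Remark 1:* Take any estimator for the ideal sensor with values in $[0,S]^N$. By (a), the binary sensor can match the bias of each coefficient to within $O(SR)$, and its mean squared error (MSE) to within $O(S^2R)$. For fixed $N$ and $S$, this gives the $O(1/K)$ accuracy of [1, Theorem 1] for every regular kernel and every ideal estimator, uniformly in $c$. The matching estimator is applied to $T(B)$ and need not be the binary MLE.

*Remark 2:* The Fisher information matrices of the two sensors are $G^T\operatorname{diag}(1/(e^{s_m}-1))G$ and $G^T\operatorname{diag}(1/s_m)G$. They agree to within a factor $(e^\varepsilon-1)/\varepsilon$. In the range $S\ll K\ll S\sqrt N$, the CRLBs are therefore asymptotically equal, although $\Delta\to1$. The CRLB cannot locate the threshold.

### B. Arbitrary Optical Systems

Definition 1 applies to any nonnegative matrix $G$. This covers space-varying blur and arrays of any dimension.

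*Theorem 2:* There is an absolute constant $C$ such that the following hold.

(a) If $G$ is a nonnegative $M\times N$ matrix and all admissible exposures are at most $\varepsilon$, then $\Delta\le C\sqrt{\varepsilon N}$.

(b) There are arbitrarily small $\varepsilon$ such that, for every $N\ge1/\varepsilon$, some such system has
$$\Delta\ge1-\frac{C\log^9(1/\varepsilon)}{\varepsilon N}.$$

*Proof:* See Appendix G. ∎

For $N\approx\varepsilon^{-1}\log^{10}(1/\varepsilon)$, part (b) gives $\Delta\to1$ while $\varepsilon\sqrt N\to0$. Thus the rate $\varepsilon\sqrt N$ of Theorem 1(a) requires some assumption on $G$.

### C. Two-Dimensional Arrays

Consider a square array with kernel $\varphi(x_1)\varphi(x_2)$. Let $N$ be the total number of coefficients, and let $K=k_0^2\ge4$ be the number of pixels per coefficient.

*Proposition 1:* If $\varphi$ is a B-spline of degree at least two or the squared sinc, then $\Delta\lesssim S\sqrt{N\log K}/K$. Parts (b) and (c) of Theorem 1 hold without change.

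*Proof:* See Appendix A. ∎

## IV. CONVERTING BINARY MEASUREMENTS TO PHOTON COUNTS

We first convert $B$ into an approximate sample from $\mathrm{Poi}(p)$, and then raise the mean from $p$ to $s$. Both stages use a preliminary estimate of the field.

### A. A Pilot Estimate

Let $\Pi$ be the orthogonal projection onto the range of $G$, and let $\mu(u)$ be either $1-e^{-u}$ or $u$. For $w\in\mathbb R^M$, define $\hat s(w)$ as the minimizer of
$$
\sum_m\Big(\int_0^{u_m}\mu-w_mu_m\Big)\qquad\text{over } u\in\operatorname{range}(G)\cap[0,\varepsilon]^M .
$$
This objective is the matching loss of [11].

*Lemma 1:* We have $\|\hat s(w)-\hat s(w')\|\le e^\varepsilon\|\Pi(w-w')\|$. If $s$ is admissible and $W$ has independent coordinates with means $\mu(s_m)$, then
$$
\mathbb E\|\hat s(W)-s\|^2\le e^{2\varepsilon}N\max_m\operatorname{var}W_m. \tag{3}
$$
Moreover, with $e_i$ denoting the standard basis vectors,
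$$
\sum_i\|\hat s(w+e_i)-\hat s(w)\|^2\le e^{2\varepsilon}N. \tag{4}
$$

*Proof:* Write $u=\hat s(w)$ and $u'=\hat s(w')$. Adding their first-order optimality conditions gives
$$e^{-\varepsilon}\|u-u'\|^2\le\langle\mu(u)-\mu(u'),u-u'\rangle\le\langle\Pi(w-w'),u-u'\rangle.$$
This proves the first claim. The others follow from $\hat s(\mu(s))=s$ and $\operatorname{tr}\Pi\le N$. ∎

*Remark 3:* For the box kernel and $\mu(u)=1-e^{-u}$, the estimate $\hat s(B)$ is the MLE of [1]. Applying (3) to one block gives $\mathbb E(\hat c_{\rm ML}-c)^2\le c\,e^{2S/K}$ for every $K$ and every $c\in[0,S]$.

From now on we assume $\varepsilon\le1/4$, since all our upper bounds on $\Delta$ are otherwise trivial.

### B. Two Conditions on the Exposures

Fix constants $\Lambda\ge2$ and $L\ge1$. Implied constants may depend on $\Lambda$, but not on $L$. Partition the pixels into at most $\Lambda N$ *cells*. Each cell $\mathcal C$ carries a graph of degree at most four, with oriented bonds $b=(k,k')$. It also carries vectors $F_b\in\mathbb R^{\mathcal C}$ satisfying
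$$
\sum_{b\text{ into }k}F_b(j)-\sum_{b\text{ out of }k}F_b(j)=1\{j=k\}-\frac1{|\mathcal C|},\qquad j,k\in\mathcal C. \tag{5}
$$
None of these objects depends on $s$.

Call a bond *balanced* if $s_k$ and $s_{k'}$ are positive and within a factor $\Lambda$ of each other. Set $w_b=\|F_b\|_2^2$ for balanced bonds and $w_b=\|F_b\|_1$ for the others. We impose two conditions in each cell.

- (H1) Every admissible $s$ satisfies $\sum_bw_b(\sqrt{s_k}-\sqrt{s_{k'}})^2\le\Lambda L\varepsilon$.
- (H2) There are fixed functions $\psi_1,\dots,\psi_d:\mathcal C\to[0,1]$, with $d\le\Lambda$, such that every admissible $s$ satisfies $\Lambda^{-1}\sum_ja_j\psi_j\le s\le\Lambda\sum_ja_j\psi_j$ on $\mathcal C$ for some $a_j\in[0,\varepsilon]$.

*Lemma 2:* For a regular kernel, (H1) and (H2) hold with $L=1$ and with $\Lambda$ depending only on $\varphi$.

*Proof:* See Appendix A. ∎

### C. First Stage: Moving Photons

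We connect the Bernoulli and Poisson laws by a path of constant mean. For $t\in[0,1]$ and $p\in[0,1/4]$, let $a\in[0,p]$ solve $a=p\,(1-(1-t)e^{-a})$, and put
$$
\pi_t(y)=\frac{p\,e^{-a}a^{y-1}}{y!}\quad(y\ge1),\qquad \pi_t(0)=1-p\,\frac{1-e^{-a}}a,\qquad z=\frac{pe^{-a}}{\pi_t(0)} .
$$
Values at $a=0$ are defined by continuity. For $t>0$, let $g(0)=0$, $g(1)=1$, and $g(y)=y/t$ for $y\ge2$. The essential point is that $g$ does not depend on $p$.

*Lemma 3:* The law $\pi_t$ has mean $p$ and variance at most $2p$. It is Bernoulli at $t=0$ and Poisson at $t=1$. Uniformly in $t$, the function $z$ is Lipschitz in $p$ and satisfies $z\asymp p$. For $t>0$,
$$g(y+1)\pi_t(y+1)=z\,\pi_t(y). \tag{6}$$
There is a function $v_t(y,p)$ such that, for $Y\sim\pi_t$ and bounded $f$,
$$\partial_t\,\mathbb Ef(Y)=z\,\mathbb E\big[v_t(Y,p)\,(f(Y+1)-f(Y))\big]. \tag{7}$$
It satisfies $\mathbb Ev_t(Y,p)=0$ and $|v_t(y,p)|\lesssim1\{y\ge1\}+p$, and it is Lipschitz in $p$ uniformly in $t$ and $y$.

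*Proof:* See Appendix B. ∎

For a vector of counts $y$, let $\hat p(y)=1-e^{-\hat s(y)}$, where the pilot uses $\mu(u)=1-e^{-u}$. Define
$$
\hat v_j(y)=v_t(y_j,\hat p_j(y)),\qquad U_b(y)=\sum_jF_b(j)\,\hat v_j(y).
$$
Start from $B$ at a small time $t_0>0$, and run the following Markov process until $t=1$. Across each bond $b=(k,k')$, one photon moves
$$
\text{from $k$ to $k'$ at rate } g(y_k)\,U_b^+(y-e_k),\qquad\text{from $k'$ to $k$ at rate } g(y_{k'})\,U_b^-(y-e_{k'}). \tag{8}
$$
Here $U^\pm$ are the positive and negative parts. The rates are modeled on the zero-range process [12], and they do not involve $c$. In effect, occupied pixels attract the other photons of their cell, so that multiple counts are assembled from photons that were actually recorded.

*Proposition 2:* Under (H1), and for small enough $t_0$, the output is within $O(\varepsilon\sqrt{LN})$ of $\mathrm{Poi}(p)$ in total variation, for every admissible $s$.

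*Proof:* See Appendix C. ∎

### D. Second Stage: Adding Photons

The missing intensity is $\nu(s_m)$, where $\nu(u)=u-1+e^{-u}$. As in [9], we add Poisson counts with an estimated intensity, using the two-round splitting argument of [13]. A photon added where the field is dark would reveal the simulation, a difficulty already noted in [9]. The following cap on the pilot prevents this without any logarithmic loss.

*Lemma 4:* Assume (H2), and let $Z$ have independent Poisson coordinates with means in $[s_m/8,s_m]$. There are statistics $V_m(Z)\ge0$ such that, for every admissible $s$,
$$
\mathbb EV_m^2\lesssim\varepsilon s_m,\qquad \sum_ms_m^3\,\mathbb P(V_m<s_m)\lesssim\varepsilon^2N.
$$

*Proof:* See Appendix D. ∎

*Proposition 3:* Under (H2), there is a randomized map that converts $\mathrm{Poi}(p)$ to $\mathrm{Poi}(s)$ with total variation error $O(\varepsilon\sqrt N)$.

*Proof:* Thin the input into independent parts $W,Z,X$ with means $p/4$, $p/4$, $p/2$. Let $\hat s=\hat s(4W)$ and $\tilde s_m=\min\{\hat s_m,V_m(Z)\}$. Add $\mathrm{Poi}(\nu(\tilde s)/2)$ to $X$.

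Pixels with $s_m=0$ have $V_m=0$ and contribute no error. For the others we use $0\le\nu'(u)\le u$. Considering the cases $\tilde s_m\ge s_m$ and $\tilde s_m<s_m$ separately, we obtain
$$
\frac{(\nu(\tilde s_m)-\nu(s_m))^2}{s_m}\le\Big(\frac{V_m^2}{s_m}+2s_m\Big)(\hat s_m-s_m)^2+2s_m^3\,1\{V_m<s_m\}.
$$
Since $V$ and $\hat s$ are independent, (3) and Lemma 4 show that the sum over $m$ has expectation $O(\varepsilon^2N)$. Apply (2) conditionally on $(W,Z)$. The pair formed by $W+Z$ and the enlarged $X$ is then within $O(\varepsilon\sqrt N)$ of $\mathrm{Poi}(p/2)\otimes\mathrm{Poi}(s/2)$.

Now repeat the construction with the two halves exchanged, using $\mu(u)=u$ in the pilot. Total variation contracts under randomized maps, so the two errors add. The sum of the resulting halves is the required output. ∎

Lemma 2 and Propositions 2 and 3 prove Theorem 1(a).

## V. CONCLUSIONS

For regular kernels, a single-photon binary sensor becomes equivalent to an ideal counter exactly when $K\gg S\sqrt N$. For unstructured optical systems, the corresponding condition is $\varepsilon N\to0$, up to logarithmic factors.

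Some gaps remain. We do not know whether the factor $\sqrt{\log K}$ is needed in two dimensions. For the squared sinc we have found the threshold, but not the exact order of a small deficiency. Kernels that violate (R2), such as the untruncated Gaussian, are covered only by Theorem 1(c) and Theorem 2(a).

## APPENDIX

### A. Proofs of Lemma 2 and Proposition 1

For each integer $i$, let the pixels contained in $[x_0+i,x_0+i+1]$ form a cell. Let each remaining pixel be a cell by itself. There are at most $3N$ cells, and single pixels satisfy both conditions trivially.

Number the pixels of a cell $1,\dots,l$. For $b=(k,k+1)$, put $F_b(j)=k/l-1\{j\le k\}$. Then (5) holds, and
$$\|F_b\|_1=2\|F_b\|_2^2=2k(l-k)/l\le2\min\{k,l-k\}.$$
Let $x_k$ be the boundary between pixels $k$ and $k+1$, and let $\tau_k(x)=(K^{-1}-|x-x_k|)^+$. The reverse triangle inequality in $L^2$, followed by the Cauchy–Schwarz inequality, gives
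$$
\begin{aligned}
(\sqrt{s_{k+1}}-\sqrt{s_k})^2&\le\sum_nc_n\int_{\text{pixel }k}\big(\sqrt\varphi(x+K^{-1}-n)-\sqrt\varphi(x-n)\big)^2dx\\
&\le\frac SK\sum_n\int\tau_k(x)\big[(\sqrt\varphi)'(x-n)\big]^2dx .
\end{aligned}\tag{9}
$$
The function $\sum_k\min\{k,l-k\}\tau_k(x)$ is supported on the cell and is at most $\operatorname{dist}(x,x_0+\mathbb Z)$. The sum in (H1) is therefore at most $2I(\varphi)S/K$.

For (H2), discard the functions in (R2) that vanish almost everywhere, and scale the others to be at most one. The multipliers in (R2) are summable because $\varphi$ is integrable. Let the $\psi_j$ be the pixel averages of these functions. Then $s\asymp\sum_ja_j\psi_j$ with $a_j\lesssim S/K$, and enlarging $\Lambda$ gives (H2). This proves Lemma 2.

In two dimensions, take $\varepsilon=A^2S/K$ and use products of the above cells and of the functions $\psi_j$. Then (H2) holds. Give each cell its grid graph, with Laplacian $\mathsf L$, and set $F_b=\mathsf L^\dagger(e_{k'}-e_k)$, where $\dagger$ denotes the pseudoinverse. This satisfies (5).

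An $l_1\times l_2$ cell has Laplacian eigenvalues $4\sin^2(\pi i/2l_1)+4\sin^2(\pi j/2l_2)$, for $0\le i<l_1$ and $0\le j<l_2$. These are at least $4(i^2+j^2)/K$. Hence
$$\sum_b\|F_b\|_2^2=\operatorname{tr}\mathsf L^\dagger\lesssim K\log K.$$
For the kernels in question, $\sum_n[(\sqrt\varphi)'(x-n)]^2$ is bounded. The argument of (9) then gives $(\sqrt{s_k}-\sqrt{s_{k'}})^2\lesssim S/k_0^4\asymp\varepsilon/K$ on each bond.

On a unit interval between lattice points, each shift of $\varphi$ is comparable to a nonnegative multiple of some $u^i(1-u)^j$, with bounded exponents. Such a function has comparable integrals over adjacent subintervals of equal length. Thus, for large $\Lambda$, every bond is balanced or has zero exposure at both ends. Condition (H1) follows with $L=\log K$, and Propositions 2 and 3 give the upper bound.

The lower bounds use only properties (G1)–(G3) of Appendix E. These pass to Kronecker products, with $A^2$ in place of $A$. ∎

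### B. Proof of Lemma 3

The function $a-p+p(1-t)e^{-a}$ is nonpositive at $a=0$, is nonnegative at $a=p$, and has derivative at least $3/4$. Its root is therefore unique and smooth in $(t,p)$. The root is $0$ at $t=0$ and $p$ at $t=1$.

The first two moments of $\pi_t$ are $p$ and $p(1+a)$. Since $\pi_t(0)\in[3/4,1]$, the claims about $z$ follow. The equation for $a$ gives $a\pi_t(0)=tpe^{-a}$. Thus $a=tz$, which proves (6). Differentiating the same equation gives $\partial_ta=z\pi_t(0)/(1-p+a)$.

Let $q_k=e^{-a}a^k/k!$, with $q_{-1}=0$. Then $\mathbb P(Y>y)=p\sum_{k\ge y}q_k/(k+1)$, and
$$
\partial_a\mathbb P(Y>y)=p\Big[\frac{q_{y-1}}{y+1}-\sum_{k\ge y}\frac{q_k}{(k+1)(k+2)}\Big].
$$
Consequently $\partial_t\mathbb P(Y>y)=z\pi_t(y)v_t(y,p)$, where
$$
v_t(0,p)=-\frac{pe^{-a}}{1-p+a}\sum_{k\ge0}\frac{a^k}{(k+2)!},
$$
$$
v_t(y,p)=\frac{\pi_t(0)}{1-p+a}\Big[\frac y{y+1}-\sum_{i\ge1}\frac{a^i\,y!}{(y+i+1)!}\Big]\qquad(y\ge1).
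$$
Summation by parts gives (7). The size and Lipschitz bounds follow from $y!/(y+i+1)!\le1/(i+1)!$. Finally, $z\,\mathbb Ev_t(Y,p)=\partial_t\mathbb EY=0$, and the case $p=0$ is immediate. ∎

### C. Proof of Proposition 2

Fix $t>0$. In this appendix, $Y$ has independent coordinates with laws $\pi_t$ and means $p_k$, and $z_k$ denotes the corresponding value of $z$. By Lemma 3, $z_k\asymp s_k$ and $|z_k-z_{k'}|\lesssim|s_k-s_{k'}|$. Write $D_kf(y)=f(y+e_k)-f(y)$, and define the seminorm
$$\|u\|_*^2=\mathbb Eu(Y)^2+\varepsilon\sum_i\mathbb E(D_iu(Y))^2.$$
Taking positive or negative parts does not increase it.

*Step 1: Integration by parts.* We claim that, for bounded $u_k$ and $|f|\le1$,
$$
\Big|\sum_kz_k\mathbb E[u_kD_kf]\Big|\lesssim\Big(\frac1t\sum_kz_k\|u_k\|_*^2\Big)^{1/2}. \tag{10}
$$
The argument follows that of the Skorokhod isometry for Poisson processes [14]. Put
$$\delta(u)(y)=\sum_k\big[g(y_k)u_k(y-e_k)-z_ku_k(y)\big].$$
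By (6), $\mathbb E[f\delta(u)]=\sum_kz_k\mathbb E[u_kD_kf]$ for all $f$ of polynomial growth. Direct computation gives
$$D_k\delta(u)=\big(g(y_k+1)-g(y_k)\big)u_k+\delta(D_ku).$$
Applying the preceding identity twice, we find
$$
\mathbb E\delta(u)^2=\sum_kz_k\mathbb E\big[(g(Y_k+1)-g(Y_k))u_k^2\big]+\sum_{j,k}z_jz_k\mathbb E[D_ju_k\,D_ku_j].
$$
The increments of $g$ are at most $2/t$, and $z_j\lesssim\varepsilon$. The Cauchy–Schwarz inequality now gives (10).

*Step 2: The pilot error.* Let $v_j(y)=v_t(y_j,p_j)$ and $r_j=\hat v_j-v_j$. By Lemma 3,
$$|r_j|\lesssim|\hat p_j-p_j|,\qquad |D_ir_j|\lesssim|D_i\hat p_j|+1\{i=j\}|\hat p_j-p_j|.$$
Set $Q_{\mathcal C}=\varepsilon+\sum_{j\in\mathcal C}\|r_j\|_*^2$. By (3), (4) and the bound on the number of cells,
$$\sum_{\mathcal C}Q_{\mathcal C}\lesssim\varepsilon N. \tag{11}$$
The variables $v_j(Y)$ are independent, centered and bounded, with variances $O(\varepsilon)$. Hence $\|\sum_j\alpha_jv_j\|_*^2\lesssim\varepsilon\|\alpha\|_2^2$ for any weights $\alpha$. Applying the triangle and Cauchy–Schwarz inequalities to the $r_j$, we get
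$$
\Big\|\sum_{j\in\mathcal C}\alpha_j\hat v_j\Big\|_*^2\lesssim\|\alpha\|_2^2\,Q_{\mathcal C}. \tag{12}
$$

*Step 3: The instantaneous error.* Let $\mathcal A_t$ be the generator of (8). By (6),
$$\mathbb E\mathcal A_tf=\sum_b\mathbb E\big[(z_kU_b^+-z_{k'}U_b^-)(D_{k'}f-D_kf)\big].$$
The expression in brackets equals
$$U_b\,(z_{k'}D_{k'}f-z_kD_kf)+(z_k-z_{k'})\,(U_b^+D_{k'}f-U_b^-D_kf).$$
Let $\bar v_k$ be the average of the $\hat v_j$ over the cell containing $k$. Using (5) and (7), we obtain
$$
\mathbb E\mathcal A_tf-\partial_t\mathbb Ef=\sum_kz_k\mathbb E[(r_k-\bar v_k)D_kf]+\sum_b(z_k-z_{k'})\,\mathbb E[U_b^+D_{k'}f-U_b^-D_kf]. \tag{13}
$$
We bound the right side for $|f|\le1$.

By (12), $\|\bar v_k\|_*^2\lesssim Q_{\mathcal C}/|\mathcal C|$. By (10) and (11), the first sum in (13) is therefore $O(\varepsilon\sqrt{N/t})$.

The balanced bonds in the second sum contribute an expression of the form (10). Each $u_k$ is a sum of at most four terms $\pm(z_k-z_{k'})U_b^\pm/z_k$, one for each incident bond. By (12), (H1) and (11),
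$$
\sum_kz_k\|u_k\|_*^2\lesssim\sum_{\mathcal C}Q_{\mathcal C}\sum_{b\text{ balanced in }\mathcal C}\|F_b\|_2^2(\sqrt{s_k}-\sqrt{s_{k'}})^2\lesssim L\varepsilon^2N.
$$

For the other bonds, $|z_k-z_{k'}|\lesssim(\sqrt{s_k}-\sqrt{s_{k'}})^2$, because $\Lambda\ge2$. Also $\mathbb E|U_b|\lesssim\varepsilon\|F_b\|_1$, by Lemma 3. By (H1), these bonds contribute $O(L\varepsilon^2N)$.

Thus the right side of (13) is $O(\varepsilon\sqrt{LN/t}+L\varepsilon^2N)$.

*Step 4: Integration in time.* The process conserves the number of photons, so it is a finite-state chain on each level set of that number. On $[t_0,1]$, its total jump rate grows at most linearly in the number of photons. This justifies the differentiation below.

Let $f_t(y)$ be the expectation of $f$ at time $1$, given state $y$ at time $t$. Then $|f_t|\le1$ and $\partial_tf_t=-\mathcal A_tf_t$. The derivative of $\mathbb Ef_t(Y)$ along the path is minus the right side of (13), evaluated at $f_t$.

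Since $t^{-1/2}$ is integrable, the process started from the product of the laws $\pi_{t_0}$ ends within $O(\varepsilon\sqrt{LN}+L\varepsilon^2N)$ of $\mathrm{Poi}(p)$. Starting from $B$ adds an error that tends to zero with $t_0$, uniformly in $s$. The quadratic term can be dropped because total variation is at most one. ∎

### D. Proof of Lemma 4

We work in one cell. For $J\subset\{1,\dots,d\}$, let $\psi_J=\max_{i\in J}\psi_i$, with $\psi_\emptyset=0$. If $\psi_j(m)\in(2^{-\ell-1},2^{-\ell}]$ for an integer $\ell\ge0$, define
$$
\mathcal W(m,j,J)=\{k:\ \psi_j(k)\in(2^{-\ell-1},2^{-\ell}],\ \ \psi_J(k)\le\psi_J(m)\}.
$$
This set contains $m$. Let $Z(\mathcal W)=\sum_{k\in\mathcal W}Z_k$, and put
$$
V_m=46\,d\Lambda^2\max_{j:\,\psi_j(m)>0}\ \min_J\ \frac{\sqrt{Z(\mathcal W)(Z(\mathcal W)-1)}}{|\mathcal W|},\qquad\mathcal W=\mathcal W(m,j,J).
$$
An empty maximum is zero.

For the first claim, take $J=\{i:\psi_i(m)\le\sqrt{s_m/\varepsilon}\}$. For $i\notin J$, the inequality $a_i\psi_i(m)\le\Lambda s_m$ gives $a_i\le\Lambda\sqrt{\varepsilon s_m}$. For $i\in J$ and $k\in\mathcal W$, we have $a_i\psi_i(k)\le\sqrt{\varepsilon s_m}$. Hence $s_k\le d\Lambda^2\sqrt{\varepsilon s_m}$ throughout $\mathcal W$. The second factorial moment of a Poisson variable is the square of its mean, so summing over $j$ gives $\mathbb EV_m^2\lesssim\varepsilon s_m$.

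For the second claim, let $s_m>0$. Choose $j$ to maximize $a_j\psi_j(m)$, let $\ell$ be as above, and put $\theta=a_j2^{-\ell}$. Then $s_m\le d\Lambda\theta$. For every $J$, the mean $\lambda$ of $Z(\mathcal W)$ is at least $|\mathcal W|\theta/(16\Lambda)$.

If $Z(\mathcal W)\ge\max\{2,\lambda/2\}$ for all $J$, then $V_m\ge d\Lambda\theta\ge s_m$. Each of these events fails with probability at most $2e^{-\lambda/8}$. This is the Chernoff bound when $\lambda\ge4$, and is trivial otherwise.

Fix $(j,\ell,J)$, and order the pixels of this dyadic class by increasing $\psi_J$. The $i$th pixel has $|\mathcal W|\ge i$. The contribution of this triple to $\sum_m s_m^3\mathbb P(V_m<s_m)$ is thus at most a constant times
$$\theta^3\sum_{i\ge1}e^{-i\theta/(128\Lambda)}\lesssim\theta^2\le4^{-\ell}\varepsilon^2.$$
Summing over $\ell$, $j$, $J$ and the cells completes the proof. ∎

### E. Proof of Theorem 1(b)

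For $N\ge N_0$, the matrix (1) has the following properties.

- (G1) Its row sums are at most $A/K$, and its column sums are $O(1)$.
- (G2) $\sum_m\max_nG_{mn}^2\gtrsim N/K$.
- (G3) If $\varphi$ has compact support, there are $\gtrsim N$ columns that are translates of one another, have disjoint supports, and satisfy $\sum_mG_{mn}^2\asymp1/K$.

Property (G1) is immediate. For the others, choose a bounded interval holding half the mass of $\varphi$. By Cauchy–Schwarz, each interior column has $\sum_mG_{mn}^2\gtrsim1/K$ over the corresponding $O(K)$ pixels. These sets of pixels have bounded overlap, which gives (G2). Widely spaced interior columns give (G3).

In this appendix and the next, put
$$\sigma=\min\{S,K\},\qquad\xi=\sigma/K,\qquad\alpha=\sigma/(2A),\qquad\rho=1+\sigma^{-1/2}.$$
Coefficients in $[0,\rho\alpha]$ are admissible and give exposures at most $\xi\le1$.

*One coefficient.* Take a column from (G3), and test the value $\alpha$ against $\rho\alpha$. Expectations are taken under $\alpha$. The ideal likelihood ratio is $\mathcal L=\prod_m\mathcal L_m$, where $\mathcal L_m=\rho^{Y_m}e^{-(\rho-1)s_m}$. The binary likelihood ratio is $\bar{\mathcal L}=\prod_m\bar{\mathcal L}_m$, where $\bar{\mathcal L}_m=\mathbb E[\mathcal L_m|B_m]$. We have
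$$
\mathbb E\mathcal L_m^2-\mathbb E\bar{\mathcal L}_m^2\gtrsim(\rho-1)^2s_m^2,\qquad \mathbb E\mathcal L_m^3-\mathbb E\bar{\mathcal L}_m^3\lesssim(\rho-1)^2s_m^2.
$$
Indeed, the first difference is $p_m\operatorname{var}(\mathcal L_m|B_m=1)$, and the counts $1$ and $2$ have conditional probabilities of order $1$ and $s_m$. By convexity, the second is at most $\mathbb E[(\mathcal L_m-l)^2(\mathcal L_m+2l);\,Y_m\ge2]$, where $l$ is the value of $\mathcal L_m$ at count $1$.

All the moments involved are at least one. Also $\mathbb E\mathcal L^3=\exp((\rho-1)^2(\rho+2)\sum_m s_m)\lesssim1$ and $(\rho-1)^2\sum_ms_m^2\asymp\xi$. Telescoping the products gives
$$\mathbb E\mathcal L^2-\mathbb E\bar{\mathcal L}^2\gtrsim\xi,\qquad\mathbb E\mathcal L^3-\mathbb E\bar{\mathcal L}^3\lesssim\xi.$$
Let $H(\tau)=\mathbb E(\mathcal L-\tau)^+-\mathbb E(\bar{\mathcal L}-\tau)^+$, which is nonnegative by Jensen's inequality. The last display says that $\int_0^\infty H\gtrsim\xi$ and $\int_0^\infty\tau H\lesssim\xi$. Hence $H(\tau)\gtrsim\xi$ for some $0<\tau\lesssim1$.

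Give $\alpha$ and $\rho\alpha$ the prior odds $\tau:1$. If the best binary test succeeds with probability $\beta$, then the best ideal test succeeds with probability $\beta+\gamma$, where $\gamma=H(\tau)/(1+\tau)\gtrsim\xi$.

*Many coefficients.* We count correct decisions, in the spirit of the product lower bound of [8]. Put this prior independently on the $n\gtrsim N$ columns of (G3), and set the other coefficients to zero. The ideal sensor makes $\mathrm{Bin}(n,\beta+\gamma)$ correct decisions.

The coefficients are independent given $B$. Therefore the number of correct decisions of any rule based on $B$ is stochastically dominated by that of the coordinatewise Bayes rule, which is $\mathrm{Bin}(n,\beta)$. Comparing upper tails, we get
$$\Delta\ge\mathrm{TV}\big(\mathrm{Bin}(n,\beta+\gamma),\mathrm{Bin}(n,\beta)\big).$$
The right side increases with $\gamma$, so we may assume $\gamma\le n^{-1/2}$. At frequency $n^{-1/2}$, the characteristic function of $\mathrm{Bin}(n,\beta)$ has squared modulus at least $3/4$. The derivative of its argument with respect to $\beta$ lies in $[0.8\sqrt n,\,4\sqrt n/3]$. The two characteristic functions thus differ by $\gtrsim\gamma\sqrt n$. We conclude that $\Delta\gtrsim\min\{1,\xi\sqrt N\}=\min\{1,R\}$. ∎

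### F. Proof of Theorem 1(c)

Let the $c_n$ be independent and uniform on $\{\alpha,\rho\alpha\}$, and discard the zero rows of $G$. For $X=Y$ or $X=B$, let
$$\iota_X(c,y)=\log\frac{\mathbb P(X=y\,|\,c)}{\mathbb P(X=y)}.$$

*Variances.* Adding a photon at pixel $m$ changes $\iota_Y$ by $\log(s_m/\mathbb E[s_m|Y=y])$. Turning on bit $m$ changes $\iota_B$ by the analogous expression with $e^{s_m}-1$ in place of $s_m$. Both changes are $O(\log\rho)=O(\sigma^{-1/2})$, for all $c\in[\alpha,\rho\alpha]^N$.

For product Poisson and Bernoulli laws, the Poincaré inequality bounds the variance by the sum over $m$ of $s_m$ times the mean squared change at $m$. Hence $\operatorname{var}(\iota_X|c)\lesssim\sum_ms_m/\sigma\lesssim N$.

The derivative of $\mathbb E[\iota_X|c]$ with respect to $s_m$ is the expected change at $m$, multiplied by $e^{-s_m}$ in the binary case. Switching one coefficient changes $\sum_ms_m$ by $O(\sqrt\sigma)$, so it changes $\mathbb E[\iota_X|c]$ by $O(1)$. The Efron–Stein inequality now gives $\operatorname{var}\iota_X\lesssim N$.

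*Means.* In terms of mutual information, $\Gamma=\mathbb E\iota_Y-\mathbb E\iota_B$ equals $I(c;Y|B)$. The counts are independent given $(c,B)$, and conditioning reduces entropy. Therefore
$$\Gamma\ge\sum_mI(c_n;Y_m\,|\,B_m,Y_{-m},c_{-n}),$$
where $n=n(m)$ maximizes $G_{mn}$ and a negative subscript omits that coordinate.

Let $q=\mathbb P(c_n=\alpha\,|\,Y_{-m},c_{-n})$. Given $c_{-n}$, the two possible laws of $Y_{-m}$ have Hellinger affinity at least $\exp(-\frac12\alpha(\sqrt\rho-1)^2\sum_kG_{kn})\gtrsim1$. Thus $\mathbb E\sqrt{q(1-q)}\gtrsim1$, and so $\mathbb E[q(1-q)]\gtrsim1$.

Let $\bar s$ be the smallest value of $s_m$ under the prior. The event $B_m=1$ has probability $\asymp\bar s$ under either value of $c_n$, so conditioning on it changes $q(1-q)$ by a bounded factor. Given this event, the probability that $Y_m\ge2$ is $1-s_m/(e^{s_m}-1)$. Its two possible values are $O(\bar s)$ and differ by $\gtrsim\sqrt\sigma\,G_{mn}$. The two conditional laws therefore have $h^2\gtrsim\sigma G_{mn}^2/\bar s$.

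A binary input with prior $q$ has mutual information at least $q(1-q)h^2$ with its output, since relative entropy dominates $h^2$. The $m$th term above is thus $\gtrsim\sigma G_{mn}^2$, and (G2) gives $\Gamma\gtrsim\xi N$.

*Conclusion.* Let $Y'=T(B)$. Given $(B,Y')$, the law of $c$ is its posterior given $B$. Hence
$$\mathbb E\exp\big(\iota_Y(c,Y')-\iota_B(c,B)\big)\le1.$$
Consider the event $\iota_Y(c,\cdot)\ge\mathbb E\iota_Y-\Gamma/3$. By the Chebyshev and Markov inequalities, it has probability at least $1-O(N/\Gamma^2)$ for $Y$, and at most $O(N/\Gamma^2)+e^{-\Gamma/3}$ for $Y'$. Thus $\Delta\ge1-C/(\xi^2N)$. Since $\xi^2N=\min\{N,R^2\}$, this is the second claim.

For the first claim, take $r=\lceil2C/(\xi^2N)\rceil$ independent copies of the system. The resulting block diagonal matrix satisfies (G1) and (G2) with $rN$ in place of $N$, so its deficiency is at least $1/2$. Its deficiency is also at most $r\Delta$. Hence $\Delta\ge1/(2r)\gtrsim\min\{1,R^2\}$. ∎

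### G. Proof of Theorem 2

*Part (a).* Let $P_u$ be the law $\mathrm{Poi}(u)$ conditioned to be positive, with $P_0$ the point mass at $1$. For $u\le1/4$, its variance is $O(u)$, so its Fisher information is $O(1/u)$. Integrating gives $h(P_u,P_{u'})\lesssim|\sqrt u-\sqrt{u'}|$.

Draw independent fair bits $\zeta_m$, and compute $\hat s$ from $W_m=2\zeta_mB_m$. By (3), $\mathbb E\|\hat s-s\|^2\lesssim\varepsilon N$. At each pixel with $\zeta_m=0$ and $B_m=1$, replace the bit by a sample from $P_{\hat s_m}$.

Conditionally on $(\zeta,W)$, the pixels with $\zeta_m=0$ are independent. Their squared Hellinger distance from the ideal law is
$$\lesssim\sum_mp_m\big(\sqrt{\hat s_m}-\sqrt{s_m}\big)^2\le\|\hat s-s\|^2.$$
This round therefore has total variation error $O(\sqrt{\varepsilon N})$. Repeat it with $1-\zeta$, computing the pilot from the indicators of positive counts in the converted pixels. Adding the two errors proves (a).

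*Part (b).* Take $S=1$, a large integer $d$, $J=\lfloor e^{d/100}\rfloor$ and $\varepsilon=2/J$. By Hoeffding's inequality and a union bound, there are $u_1,\dots,u_J\in\{\pm1\}^d$ with $|\langle u_k,u_l\rangle|\le d/4$ for $k\ne l$. The system consists of $n=\lfloor N/2d\rfloor$ separate blocks, padded with zero columns. Each block has $2d$ coefficients and $J$ pixels, with
$$s_m=\frac1{dJ}\sum_{i=1}^d\big[(1+u_{mi})c_{i,+}+(1-u_{mi})c_{i,-}\big]\le\varepsilon.$$

Let $\eta=1/(432d^2)$. In each block, independently, use a prior on the following scenes.

- For each $\theta\in\{\pm1\}^d$, a *dim* scene has $c_{i,\pm}=\eta(1\pm\theta_i)/2$. Then $s_m=(\eta/J)(1+\langle u_m,\theta\rangle/d)$. Its weight is $2^{-d}e^{\sum s_m}$.
- The *bright* scene has all coefficients equal to $1/2$. Then $s_m=1/J$. Its weight is $(\eta^2/4)e^{\sum s_m}$.

The weights sum to a number in $[1,2]$, and we normalize them. In each block, an observer may pass or bet on one pixel $m$. The bet pays $\langle u_m,\theta\rangle^2-d-1$ in a dim scene and $-1$ in the bright scene. Payoffs are at most $d^2$ in absolute value. For uniform $\theta$,
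$$
\mathbb E\Big[(\langle u_m,\theta\rangle^2-d)\Big(1+\frac{\langle u_k,\theta\rangle}d\Big)\Big(1+\frac{\langle u_l,\theta\rangle}d\Big)\Big]=\frac{2\big(\langle u_m,u_k\rangle\langle u_m,u_l\rangle-\langle u_k,u_l\rangle\big)}{d^2}. \tag{14}
$$
The expectation is zero if either or both of the last two factors are omitted.

We claim that, given any binary data, every bet has posterior mean at most $-1/3$. The posterior weights are proportional to $2^{-d}$ or $\eta^2/4$, multiplied by $\prod_{k:B_k=1}J(e^{s_k}-1)$. Each factor equals $Js_k(1+O(1/J))$.

If at most two bits are on, we use (14), which is at most $1/2+2/d$ for $k\ne l$. The mean payoff given a dim scene is then at most $-1/2+O(1/d+d^2/J)$, and the claim follows. If three or more bits are on, the dim scenes have total weight at most $(3\eta)^3=\eta^2/(16d^2)$, while the bright scene has weight at least $\eta^2/4$. The posterior mean is then at most $-3/5$.

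The ideal observer bets on $m$ when the block contains exactly two photons, both at $m$. A bet occurs with probability $O(\eta^2/J)$. By (14) with $k=l=m$, the expected payoff per block is at least
$$\frac12\cdot J\cdot\frac{\eta^2}{2J^2}\Big(1-\frac3d-\frac14\Big)\ge\frac{\eta^2}{8J}.$$
The total payoff thus has mean $P\asymp n\eta^2/J\asymp\varepsilon N/d^5$ and variance $O(d^4P)$. It reaches $P/2$ with probability $1-O(d^4/P)$.

Now consider any observer who uses only $B$. Condition on the data and on the chosen bets, say $k$ of them. The payoffs are independent, with total mean at most $-k/3$ and total variance at most $kd^4$. By Chebyshev's inequality, their sum reaches $P/2$ with probability at most
$$\frac{kd^4}{(P/2+k/3)^2}\le\frac{3d^4}{2P}.$$
Hence $\Delta\ge1-O(d^9/(\varepsilon N))$. Since $d\asymp\log(1/\varepsilon)$, this proves (b). ∎
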